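\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\Hf}{H_{\rm fix}}
\newcommand{\Hp}{H_{\rm proc}}
\newcommand{\Hc}{H_{\rm caus}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}
{\large\bf CAUSAL DETERMINATION OF QUANTUM HISTORIES}\\[3pt]
{\large\bf BY A SINGLE DISCRETE CONTEXT}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Coecke represented each homogeneous quantum history proposition
deterministically by means of a discrete contextual variable. We show that
one discrete variable can determine the whole trajectory, for every adaptive
choice of measurements, with no outcome depending on a later choice. This
causality requirement costs less than $1.11$ bits of entropy, whatever the
system and the number of steps. For $n$ arbitrary measurements with $N$
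outcomes we classify all admissible variables, and the unique one of least
entropy is geometric with parameter $N^{-n}$. For finitely many measurements
with fixed outcome statistics we find the least entropy up to $o(\sqrt n)$.
This settles the rate problem for exact causal realization of a channel,
left open by Maniches.
\end{abstract}

\section{{\large INTRODUCTION}}

In this paper we determine how much randomness a discrete measurement
context must contain in order to fix in advance the outcomes of a sequence
of quantum measurements. The starting point is Coecke's model \cite{C01},
which applies the hidden measurement approach of Aerts \cite{A86} to Isham's
history projection operators \cite{I94}. Its context is a number
$\lambda\in\mathbb N=\{1,2,\ldots\}$ with probability $2^{-\lambda}$, and a
homogeneous history proposition is affirmed when the $\lambda$-th binary
digit of its probability is $1$. Every proposition is treated as a separate
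yes--no measurement. Hence a negative answer comes without a trajectory, and
two disjoint histories of probability $1/4$ are both affirmed by
$\lambda=2$. As remarked in \cite{C01}, trajectories can be restored by
using a new variable at each time. For $n$ dichotomic measurements this
spends $2n$ bits on at most $n$ bits of outcomes. There is no smallest model
in the order of coarse-graining \cite{C97}, and \cite{C01} ends by
suggesting that a thermodynamical criterion might select a canonical one.

We take Shannon entropy as that criterion. For a single measurement this is
the minimum entropy coupling problem, which is now well understood. Li
\cite{L21} came within $2$ bits of the optimum, also for infinite families
of distributions. Compton \cite{Co22} reduced the gap to about $1.44$ bits
and solved exactly the case of all distributions on $N$ points. Compton,
Katz, Qi, Greenewald and Kocaoglu \cite{CK23} reached about $1.22$ bits, and
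Wang \cite{W26} gave an approximation scheme for finite families. One can
apply these results to histories by regarding a whole experiment as one
measurement, but the first outcome may then depend on the last choice of
measurement. The problem in which such dependence is forbidden was recently
studied by Maniches \cite{M26} for memoryless channels. For the channel with
rows $(\frac14,\frac34)$ and $(\frac12,\frac12)$ that paper finds the
two-step optimum and places the asymptotic cost per step between $1$ and
$1.2863$ bits. It leaves open the value of this rate, and whether the excess
over the entropy of the outcomes grows linearly.

Our main result, Theorem~\ref{main}, is that forbidding dependence on later
choices costs less than $1.11$ bits \emph{in total}, for every system and
every length. It rests on an exact statement, Theorem~\ref{dyadic}: if the
weights of a context differ only by powers of two, then knowledge of later
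choices is of no use to it. Theorem~\ref{canonical} gives the canonical
context of quantum history theory, of which Coecke's is the case $N=2$,
$n=1$. Theorem~\ref{long} shows that the excess in Maniches' problem is
never linear. It is bounded for dichotomic measurements, and in general we
compute its $\sqrt n$ term.

\section{{\large TRAJECTORY DETERMINATION VIA CAUSAL\\ CONTEXTS}}

We work abstractly, since the only property of quantum theory needed at
first is that later choices do not affect earlier probabilities. We write
$\log$ for the logarithm to base $2$.

\begin{definition}
A `history system' of length $n\geq1$ consists of:

\noindent (i) A set $\Sigma$ of states, a set $\cE$ of measurements, and a
finite outcome set $O_e$ for each $e\in\cE$, all non-empty;

\noindent (ii) A weight $P(v)\geq0$ for each word
$v=(p,e_1,o_1,\ldots,e_k,o_k)$ with $p\in\Sigma$, $o_i\in O_{e_i}$ and
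$0\leq k\leq n$, such that $P(p)=1$ and $\sum_{o\in O_e}P(veo)=P(v)$
whenever $k<n$ and $e\in\cE$.

\noindent The words with $k=n$ are called `histories'.
\end{definition}

In quantum theory $p$ is a unit vector, $e$ is a resolution of the identity
into orthogonal projectors $\pi^e_o$, and
$P(v)=\|\pi^{e_k}_{o_k}\cdots\pi^{e_1}_{o_1}p\|^2$. Mixed states,
intermediate evolutions and general instruments fit the definition equally
well.

\begin{definition}
The only `procedure at' a history $w$ is $\{w\}$. A procedure at a shorter
word $v$ is a union $\bigcup_{o\in O_e}S_o$, where $e\in\cE$ and each $S_o$
is a procedure at $veo$. A `procedure' is a procedure at some $p\in\Sigma$.
It is `fixed' if all its histories have the same sequence of measurements.
\end{definition}

So a procedure $S$ lists the possible results of an experiment in which each
measurement is chosen in view of the earlier outcomes. The weights $P(w)$,
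$w\in S$, form a probability distribution $\Pr_S$.

\begin{definition}
A `context' is a countable set $\Lambda$ with weights $\mu(\lambda)>0$ of
sum $1$. Its entropy is $H(\mu)=-\sum_\lambda\mu(\lambda)\log\mu(\lambda)$.

\noindent (i) It `carries' a procedure $S$ if there is a map
$\varphi_S:\Lambda\to S$ with $\mu(\varphi_S^{-1}(w))=P(w)$ for all
$w\in S$;

\noindent (ii) It is `causal' if there are sets $\Lambda_v\subseteq\Lambda$,
one for each word, such that $\Lambda_p=\Lambda$, $\mu(\Lambda_v)=P(v)$, and
for each $e$ the sets $\Lambda_{veo}$, $o\in O_e$, partition $\Lambda_v$.
Empty parts are allowed.
\end{definition}

Notion (i) is a discrete hidden measurement representation in the sense of
\cite{C97,C01}, with whole procedures as the measurements. In (ii) the
outcome of $e$ after $v$ is the unique $o$ with $\lambda\in\Lambda_{veo}$.
\emph{One value of $\lambda$ then determines every outcome from the initial
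state and the measurements chosen so far.}

A causal context also respects the logic of histories. In quantum theory the
projectors $\pi^{e_1}_{o_1}\otimes\cdots\otimes\pi^{e_n}_{o_n}$ of the
histories in a procedure $S$ are mutually orthogonal and sum to the
identity. The subsets $A\subseteq S$ thus give a Boolean algebra of history
propositions \cite{I94}, in general inhomogeneous. The map
$A\mapsto\bigcup_{w\in A}\Lambda_w$ is a Boolean homomorphism which
preserves probabilities, and $\Lambda_w$ is the same for all procedures
containing $w$.\footnote{There is no conflict with the Kochen--Specker
theorem, since $\Lambda_w$ depends on the complete measurements in $w$ and
not only on the projectors that were found.} In particular, a causal context
carries every procedure.

Let $\Hf$, $\Hp$ and $\Hc$ be the infima of $H(\mu)$ over the contexts that,
respectively, carry all fixed procedures, carry all procedures, and are
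causal. With $\inf\emptyset=\infty$ we have
\[
\Hf\leq\Hp\leq\Hc .
\]
Merging values of $\lambda$ that give the same responses does not increase
the entropy. For finite $\Sigma$ and $\cE$ it follows that $\Hc$ is a
minimum over a compact set of distributions on finitely many response rules.
For a channel $W$, with one state and $P(v)=\prod_iW(o_i|e_i)$, it is the
seed entropy $C_n(W)$ of \cite{M26}.

The following example shows that causality is a real restriction. Take one
state, $n=2$ and $\cE=\{a,b\}$, and list only the non-zero weights. At the
first step $a$ has weights $\nu=(1,2,3,4)/10$ and $b$ has weights
$(5,5)/10$. After the first outcome of $b$, measuring $a$ gives weights
$(1,4)/10$ and measuring $b$ gives $(2,3)/10$. In all other cases the second
outcome is certain. Then $\nu$ carries every procedure, and $\Hp=H(\nu)$.
But no subset of $\nu$ of weight $1/2$ splits in both of the required ways.
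Every causal context is therefore a proper refinement of $\nu$, so that
$\Hc>\Hp$.

\section{{\large DYADIC STRUCTURE AND THE COST OF\\ CAUSALITY}}

One might expect losses of this kind to accumulate from step to step. We now
exhibit a class of contexts in which they do not occur at all. Fix
$\theta\in[1,2)$ and set $t_j=\theta2^{-j}$. Call a context
\emph{$\theta$-dyadic} if all its weights lie in $\{t_0,t_1,\ldots\}$. For
$A\subseteq\Lambda$ let $\mu_j(A)$ be the total weight of those points of
$A$ whose weight is at least $t_j$. For $t>0$ set
\[
K(t)=\min_S\sum_{w\in S}t\lfloor P(w)/t\rfloor ,
\]
where $S$ runs over all procedures. The minimum exists because the sums are
non-negative integer multiples of $t$.

\begin{theorem}\label{dyadic}
For a $\theta$-dyadic context the following are equivalent:

\noindent (a) It is causal;

\noindent (b) It carries every procedure;

\noindent (c) $\mu_j(\Lambda)\leq K(t_j)$ for all $j\geq0$.
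\end{theorem}

For $n=1$ this is the familiar principle behind bin packing with divisible
item sizes \cite{CGJ87}. Chains of halved weights and their partial sums are
also used in \cite{W26}. The point here is that condition (c) passes from a
word to its successors without loss.

\begin{proof}
We have seen that (a) implies (b). Assume (b). The points of weight at least
$t_j$ in $\varphi_S^{-1}(w)$ have a total weight which is a multiple of
$t_j$ and is at most $P(w)$. Summing over $w\in S$ gives (c).

Assume (c). Let $K_v(j)$ be the minimum of
$\sum_{w\in S}t_j\lfloor P(w)/t_j\rfloor$ over the procedures at $v$. It is
a multiple of $t_j$, is non-decreasing in $j$, and is at most $P(v)$. If $v$
is not a history, the definition of a procedure gives
\begin{equation}\label{rec}
K_v(j)=\min_{e}\sum_{o\in O_e}K_{veo}(j).
\end{equation}
Say that $A\subseteq\Lambda$ \emph{fits} $v$ if $\mu_j(A)\leq K_v(j)$ for
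all $j$. Letting $j\to\infty$ we see that this implies $\mu(A)\leq P(v)$. By
(c), $\Lambda$ fits every $p\in\Sigma$.

Suppose that $A$ fits $v$ and let $e\in\cE$. We distribute the points of $A$
over sets $A_o$, $o\in O_e$, in order of non-increasing weight. There are
finitely many points of each weight, so every point is reached. When a point
of weight $t_j$ is reached, the weights $\ell_o$ already placed in the sets
$A_o$ are multiples of $t_j$, and by (\ref{rec})
\[
t_j+\sum_o\ell_o\leq\mu_j(A)\leq K_v(j)\leq\sum_oK_{veo}(j).
\]
Hence $\ell_o<K_{veo}(j)$ for some $o$. Both sides are multiples of $t_j$,
so $\ell_o+t_j\leq K_{veo}(j)$, and we put the point in this $A_o$.

Each $A_o$ now fits $veo$. Indeed, if $\mu_j(A_o)>0$, consider the last
point of weight at least $t_j$ that was put in $A_o$. If its weight is
$t_i$, then $i\leq j$ and $\mu_j(A_o)\leq K_{veo}(i)\leq K_{veo}(j)$. In
particular $\mu(A_o)\leq P(veo)$ for all $o$. If $\mu(A)=P(v)$, the two
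sides have the same sum over $o$, so all these inequalities are equalities.
Starting from $\Lambda_p=\Lambda$, induction on the length of $v$ gives the
sets $\Lambda_v$ required for (a).
\end{proof}

To compare with arbitrary contexts, let $I(w)=-\log P(w)$ be the information
in a history, and set
\[
F(u)=\sup_S{\Pr}_S(I>u),\qquad L=\int_0^\infty F(u)\,du .
\]
For $n=1$, $L$ is the profile or information spectrum lower bound of
\cite{CK23,SY23}. Let $\gamma$ be Euler's constant and
set\footnote{Splitting probabilities into their binary digits goes back to
Knuth and Yao \cite{KY76}. The same constant $\kappa$ occurs in the cost of
sampling a uniform distribution from coin flips \cite{Lu13}.}
\[
\kappa=\frac12+\frac{1-\gamma}{\ln2}=1.1099\ldots
\]

\begin{theorem}\label{main}
For every history system, of any length:

\noindent (i) A causal context exists if and only if some context carries
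all procedures, and this holds if and only if $F(u)\to0$ as $u\to\infty$;

\noindent (ii) $\Hp\leq\Hc\leq\Hp+\kappa$;

\noindent (iii) $L\leq\Hp\leq\Hc\leq L+2$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} If a context $\nu$ carries $S$, then
$\nu(\lambda)\leq P(\varphi_S(\lambda))$. So if it carries all procedures,
then $F(u)\leq\nu\{\lambda:-\log\nu(\lambda)>u\}$. The right side tends to
$0$ and has integral $H(\nu)$ over $u\geq0$. Thus $F(u)\to0$ and
$L\leq H(\nu)$.

\emph{Construction.} Suppose that $F(u)\to0$, and set
\[
R(t)=1-K(t)=\max_S\sum_{w\in S}\bigl(P(w)\bmod t\bigr).
\]
Let $Z\geq0$ be a random variable, independent of the history, with
$\Pr(Z>z)=2^{-z}$. Since $x\bmod t\leq\min(x,t)$,
\begin{equation}\label{RF}
R(2^{-u})\leq\sup_S\E_S\min(1,2^{I-u})
=\sup_S{\Pr}_S(I+Z>u)\leq\E F(u-Z).
\end{equation}
By dominated convergence $R(t)\to0$ as $t\to0$. For $\theta\in[1,2)$ let
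$\mu^\theta$ have $(K(t_j)-K(t_{j-1}))/t_j$ points of weight $t_j$, for each
$j\geq0$. These numbers are non-negative integers. As $K(t_{-1})=0$, the
points of weight at least $t_j$ have total weight $K(t_j)$, which tends to
$1$. So $\mu^\theta$ is a context, and it is causal by
Theorem~\ref{dyadic}. This proves (i).

\emph{Entropy.} The points of weight less than $t_j$ have total weight
$R(t_j)$, and $-\log t_j=j-\log\theta$. Therefore
$H(\mu^\theta)=-\log\theta+\sum_{j\geq0}R(\theta2^{-j})$. The function $R$
is measurable because $K(t)/t$ is monotone, and $R(t)=1$ for $t>1$.
Averaging with $\log\theta$ uniform on $[0,1)$ gives
\begin{equation}\label{avg}
\Hc\leq-\frac12+\int_{-1}^\infty R(2^{-u})\,du
=\frac12+\int_0^\infty R(2^{-u})\,du .
\end{equation}
Since $F=1$ on the negative axis, (\ref{RF}) bounds the last integral by
$L+\E Z=L+1/\ln2$. Now $\frac12+1/\ln2<2$, and $L<\infty$ implies
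$F(u)\to0$. This proves (iii).

For (ii), let $\nu$ carry all procedures. Each $P(w)$ is a sum of weights of
$\nu$, and $\lfloor\sum_ix_i\rfloor\geq\sum_i\lfloor x_i\rfloor$ for every
summable family of non-negative numbers. Hence
$R(t)\leq\sum_\lambda(\nu(\lambda)\bmod t)$. For $0<x\leq1$, splitting the
integral at $2^{-u}=x$ and substituting $y=2^ux$ gives
\[
\int_0^\infty(x\bmod2^{-u})\,du
=x\log\frac1x+\frac{x}{\ln2}\int_1^\infty\frac{y-\lfloor y\rfloor}{y^2}\,dy .
\]
The integral on the right equals
$\lim_{m\to\infty}(\ln m-\sum_{k=2}^m1/k)=1-\gamma$. Summing over
$x=\nu(\lambda)$ and using (\ref{avg}) we obtain $\Hc\leq H(\nu)+\kappa$.
\end{proof}

Part (i) contains two criteria of \cite{C97,C01}. If no measurement has more
than $N$ outcomes, then $F(u)\leq N^n2^{-u}$ and a discrete model exists. If
all finite distributions occur, then $F\equiv1$ and none exists.

\section{{\large THE CANONICAL CONTEXT OF QUANTUM\\ HISTORY THEORY}}

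Let $N\geq2$. Let $\mathcal Q(N,n)$ be the history system of length $n$
given by all pure states and all $N$-outcome projective measurements on a
Hilbert space of dimension at least $N$. For this system the problem can be
solved exactly. Number the points of a context so that
$\mu(1)\geq\mu(2)\geq\ldots$, and set
\[
M=N^n,\qquad T_k=\sum_{i\geq k}\mu(i).
\]

\begin{theorem}\label{canonical}
For a context the following are equivalent:

\noindent (a) It is causal for every history system of length $n$ whose
measurements have at most $N$ outcomes;

\noindent (b) It carries every procedure of $\mathcal Q(N,n)$;

\noindent (c) $M\mu(k)\leq T_k$ for every $k\in\Lambda$.

\noindent Exactly one of these contexts has least entropy, namely
\begin{equation}\label{geom}
\mu(\lambda)=N^{-n}(1-N^{-n})^{\lambda-1},\qquad\lambda\in\mathbb N .
\end{equation}
For $\mathcal Q(N,n)$ we therefore have
\[
\Hc=\Hp=n\log N+(M-1)\log\frac{M}{M-1}<n\log N+\frac1{\ln2}.
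\]
\end{theorem}

For $M=2$, (c) is Kakeya's condition for the subsums of a series to fill an
interval \cite{K14}. The optimality of the geometric law for a single
measurement, and hence the value of $\Hp$, is due to Compton \cite{Co22}.
What is new is that the same condition suffices for causality.

\begin{proof}
Clearly (a) implies (b). Assume (b). For any non-zero vector and any
distribution on $N$ points, a suitably rotated measurement has this
distribution as its Born probabilities. Choosing the conditional
probabilities step by step, we obtain every distribution on $M$ points from
some procedure. The uniform one shows that $\mu(1)\leq1/M$. If (c) fails at
$k$, then $T_{k+1}<(M-1)a$ for some $0<a<\mu(k)$. Consider the distribution
$(a,\ldots,a,1-(M-1)a)$. Its first $M-1$ outcomes can only receive points
$i>k$, so $(M-1)a\leq T_{k+1}$. This contradiction proves (c).

Assume (c). Call $A\subseteq\Lambda$ \emph{$m$-fine} if
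$\mu\{i\in A:i\geq k\}\geq m\mu(k)$ for every $k\in A$. Thus $\Lambda$ is
$N^n$-fine. Let $A$ be $Nm$-fine with $m\geq1$, and let at most $N$ numbers
$c_o\geq0$ with sum $\mu(A)$ be given. We claim that $A$ splits into
$m$-fine sets $A_o$ with $\mu(A_o)=c_o$. Applying this at each word, with
$c_o=P(veo)$, then gives (a).

Run through the points $k\in A$ in increasing order. Let $r_o$ be $c_o$
minus the weight already put in $A_o$, and put $k$ in a set for which $r_o$
is largest. Just before this step
$\sum_or_o=\mu\{i\in A:i\geq k\}\geq Nm\mu(k)$, so the chosen set has
$r_o\geq m\mu(k)\geq\mu(k)$. The numbers $r_o$ therefore stay non-negative.
Their sum tends to $0$, so $\mu(A_o)=c_o$. It follows that the value of
$r_o$ just before $k$ was put in $A_o$ equals $\mu\{i\in A_o:i\geq k\}$.
Hence $A_o$ is $m$-fine, as claimed.

Finally, let $h_2$ be the binary entropy function and $x_k=\mu(k)/T_k$. The
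identity $T_kh_2(x_k)=-\mu(k)\log\mu(k)+T_k\log T_k-T_{k+1}\log T_{k+1}$
telescopes to
\[
H(\mu)=\sum_k\mu(k)\,\frac{h_2(x_k)}{x_k}.
\]
The function $h_2(x)/x$ is strictly decreasing, and (c) says that
$x_k\leq1/M$. So $H(\mu)\geq Mh_2(1/M)$, which is the stated value. Equality
holds exactly when $x_k=1/M$ for all $k$, that is, for (\ref{geom}).
\end{proof}

In \cite{C01} the variable $\lambda$ counts contextual events, each followed
by another with probability $1/2$. This picture turns out to be forced by
minimal entropy, and it extends to complete trajectories when $1/2$ is
replaced by $1-N^{-n}$. \emph{For dichotomic measurements fewer than
$n+1.45$ bits then do the work of the $2n$ bits of the concatenated model.}

\section{{\large REPRESENTING LONG HISTORIES}}

With a restricted set of measurements much less than $n\log N$ may suffice.

\begin{definition}
A history system is `repetitive' if $\cE$ is finite and there are
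probability vectors $q_e$ such that $(P(veo)/P(v))_{o\in O_e}$ is a
permutation of $q_e$ whenever $P(v)>0$.
\end{definition}

Every finite memoryless channel gives a repetitive system. So does a
spin-$\frac12$ system that starts in a basis state and at each step
undergoes one of finitely many rotations, followed by a measurement in that
basis.

Keep the $q_e$ fixed and let $n\to\infty$. Let $Y_e=-\log q_e(o)$, with $o$
drawn from $q_e$. Let $h=\max_e\E Y_e$ be the largest outcome entropy, and
let $\cE^*$ be the set of measurements attaining it. Let $\sigma_+$ and
$\sigma_-$ be the largest and smallest standard deviations of $Y_e$ for
$e\in\cE^*$, attained at $e_+$ and $e_-$.

\begin{theorem}\label{long}
For repetitive systems,
\begin{align*}
\Hc&=nh+(\sigma_+-\sigma_-)\sqrt{2n/\pi}+o(\sqrt n),\\
\Hf&=nh+\tfrac12(\sigma_+-\sigma_-)\sqrt{2n/\pi}+o(\sqrt n).
\end{align*}
If the vectors $q_e$, $e\in\cE^*$, are permutations of one another, then
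$\Hc=nh+O(1)$. This applies in particular if all measurements are
dichotomic.
\end{theorem}

The limit law in Step 2 below is known from the control of diffusions
\cite{Mc83} and as the tail of Peng's $G$-normal distribution \cite{PZ19}.
The same switching of variances improves channel codes with feedback
\cite{WSA20}. We derive the form that we need by the telescoping method of
Lindeberg and Peng.

\begin{proof}
\emph{Step 1: reduction to a pointwise limit.} By Theorem~\ref{main}(iii),
$\Hc=L+O(1)$. Apply the same theorem to the system of length one whose
measurements are the sequences $(e_1,\ldots,e_n)$. This gives
$\Hf=L'+O(1)$, where $L'$ is defined like $L$ but with fixed procedures
only.

In any procedure $I=nh+D_n$, where $D_k$ is a sum of $k$ increments. Given
the past and the chosen measurement $e$, the next increment has the law of
$X_e=Y_e-h$. Choose $b$ with $|X_e|\leq b$ for all $e$, and write
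$\E X_e=-\Delta_e\leq0$. With $G_n(x)=\sup_S\Pr_S(D_n>x\sqrt n)$ we have
\begin{equation}\label{LG}
L=nh+\sqrt n\int_{-\infty}^\infty\bigl(G_n(x)-\mathbf 1_{x<0}\bigr)\,dx .
\end{equation}
Centering the increments bounds $D_n$ from above by a martingale of mean
zero and variance at most $nb^2$. Hence $G_n(x)\leq b^2/x^2$ for $x>0$.
Always choosing $e_+$ gives $1-G_n(x)\leq b^2/x^2$ for $x<0$. So the
integrand in (\ref{LG}) is dominated by $\min(1,b^2/x^2)$, and it suffices
to find the limit of $G_n(x)$ for $x\neq0$. The same holds for $L'$ and the
corresponding function $G_n'$.

\emph{Step 2: all procedures, with $\sigma_->0$.} Let $s(z)=\sigma_+$ for
$z\geq0$ and $s(z)=\sigma_-$ for $z<0$, and set
\[
f(z)=\frac{\sqrt{2/\pi}}{\sigma_++\sigma_-}
\exp\Bigl(-\frac{z^2}{2s(z)^2}\Bigr),\qquad
\Psi(x)=\int_x^\infty f(z)\,dz .
\]
Then $f$ is a probability density with mean
$(\sigma_+-\sigma_-)\sqrt{2/\pi}$. This mean equals
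$\int(\Psi(x)-\mathbf 1_{x<0})\,dx$, so we must show that
$G_n(x)\to\Psi(x)$.

The second derivative $\Psi''(z)=zf(z)/s(z)^2$ is Lipschitz on $\mathbb R$.
For $\tau\geq1$ put $z=y/\sqrt\tau$ and $U(\tau,y)=\Psi(z)$. Taylor's
formula gives, uniformly in $y$,
\begin{align*}
\E U(\tau,y-X_e)&=\Psi(z)-\frac{\Delta_ef(z)}{\sqrt\tau}
+\frac{zf(z)}{2\tau}\,\frac{\E X_e^2}{s(z)^2}+O(\tau^{-3/2}),\\
U(\tau+1,y)&=\Psi(z)+\frac{zf(z)}{2\tau}+O(\tau^{-2}).
\end{align*}
Up to $O(\tau^{-3/2})$, the first expression minus the second is
\begin{equation}\label{diff}
f(z)\Bigl[-\frac{\Delta_e}{\sqrt\tau}
+\frac{z}{2\tau}\Bigl(\frac{\E X_e^2}{s(z)^2}-1\Bigr)\Bigr].
\end{equation}
For $e\in\cE^*$ this is at most $0$. It vanishes if we choose $e_+$ when
$y\geq0$ and $e_-$ when $y<0$. For $e\notin\cE^*$ we have $\Delta_e>0$, so
(\ref{diff}) can be positive only if $|z|\geq c\sqrt\tau$ for a constant
$c>0$. It is then $O(\tau^{-3/2})$, because $z^2f(z)$ is bounded.

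Let $m=\sqrt n$ and apply these estimates to $U(m+n-k,\,y-D_k)$ for
$k=0,\ldots,n$. The errors sum to $O(m^{-1/2})$. The upper estimate holds
for every procedure. The lower one holds for the procedure that chooses
$e_\pm$ according to the sign of $y-D_k$. Thus, uniformly in $y$,
\begin{equation}\label{smooth}
\sup_S\E_S\Psi\Bigl(\frac{y-D_n}{\sqrt m}\Bigr)
=\Psi\Bigl(\frac{y}{\sqrt{n+m}}\Bigr)+o(1).
\end{equation}
Let $d=n^{3/8}$. Since $d/\sqrt m\to\infty$ we have, with uniform errors,
\[
\Psi\Bigl(\frac{y+d-D_n}{\sqrt m}\Bigr)-o(1)\leq\mathbf 1_{D_n>y}
\leq\Psi\Bigl(\frac{y-d-D_n}{\sqrt m}\Bigr)+o(1).
\]
Take $y=x\sqrt n$. As $d/\sqrt n\to0$, (\ref{smooth}) gives
$G_n(x)\to\Psi(x)$.

\emph{Step 3: all procedures, with $\sigma_-=0$.} Add to each increment an
independent term $\pm\delta$ with fair sign, and let the choice of
measurement depend on the past signs as well. The argument of Step 2 applies
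to the resulting supremum $G_n^\delta$, with $\sigma_\pm^2$ replaced by
$\sigma_\pm^2+\delta^2$. Call its limit $\Psi_\delta$. Conditionally on all
the signs, such a rule is an ordinary procedure. Chebyshev's inequality for
the sum of the added terms therefore gives
\[
G_n^\delta(x+\sqrt\delta)-\delta\leq G_n(x)
\leq G_n^\delta(x-\sqrt\delta)+\delta .
\]
Let $\xi$ be a standard normal variable. As $\delta\to0$, the law with tail
$\Psi_\delta$ converges weakly to that of $\sigma_+|\xi|$. Hence
$G_n(x)\to\Pr(\sigma_+|\xi|>x)$ for $x\neq0$. The mean of this limit law is
$\sigma_+\sqrt{2/\pi}$, as required.

\emph{Step 4: fixed procedures.} Here the increments are independent. If
more than $n^{3/4}$ of the measurements lie outside $\cE^*$, then
$\E D_n\leq-c'n^{3/4}$ for a constant $c'>0$. For given $x$, Chebyshev's
inequality then gives $\Pr(D_n>x\sqrt n)=o(1)$, uniformly over such
procedures. Along any sequence of the remaining procedures, pass to a
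subsequence on which ${\rm Var}(D_n)/n\to\sigma^2$. Then
$\sigma_-\leq\sigma\leq\sigma_+$, and $(D_n-\E D_n)/\sqrt n$ converges in
law to $\sigma\xi$ by the central limit theorem for bounded independent
summands. Since $\E D_n\leq0$, for $x\neq0$ we obtain
\[
\limsup_nG_n'(x)\leq\max_{\sigma_-\leq\sigma\leq\sigma_+}\Pr(\sigma\xi>x)
=\Pr(s(x)\xi>x).
\]
The constant sequences $e_+$ and $e_-$ attain this bound. The integral in
(\ref{LG}) therefore tends to
$(\sigma_+-\sigma_-)\E\max(\xi,0)=(\sigma_+-\sigma_-)/\sqrt{2\pi}$.

\emph{Step 5: bounded excess.} Suppose that the $q_e$, $e\in\cE^*$, are
permutations of one vector $q_*$. We realize all procedures on one
probability space, by a device common in bandit theory. Prepare one list of
independent draws from $q_*$, and one from $q_e$ for each $e\notin\cE^*$,
all lists independent. At each step read the next unused entry of the
appropriate list, and turn it into an outcome by the permutation at hand.
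Let $B^*_k$ and $B^e_k$ be the sums of the increments belonging to the first
$k$ entries of these lists.

If a run uses each $e\notin\cE^*$ exactly $k_e$ times, and $r=\sum k_e$,
then $D_n=B^*_{n-r}+\sum_eB^e_{k_e}$. Fix $\eta>0$ smaller than every
$\Delta_e$ with $e\notin\cE^*$. Then $D_n\leq B^*_n+V_n$, where
\[
V_n=\max_{0\leq r\leq n}(B^*_{n-r}-B^*_n-\eta r)
+\sum_{e\notin\cE^*}\ \max_{0\leq k\leq n}(B^e_k+\eta k).
\]
Each term is the maximum of a random walk with bounded steps and negative
drift. By Hoeffding's inequality, the expected positive part of such a walk
after $k$ steps is summable in $k$. So $\E V_n=O(1)$. The non-negative
variable $nh+B^*_n+V_n$ dominates $I$ for all procedures at once. Hence
$L\leq nh+\E V_n$, while always choosing $e_+$ gives $L\geq nh$.
\end{proof}

We obtain the following consequences.

\smallskip\noindent
(i) \emph{For every finite channel $W$,
$\lim_nC_n(W)/n=\max_eH(W(\cdot|e))$.} This answers the rate question of
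\cite{M26}. For the channel $W_0$ with rows $(\frac14,\frac34)$ and
$(\frac12,\frac12)$, Proposition 12 of that paper gives
$C_n(W_0)\geq n+\frac54-\frac38\log3$ for $n\geq2$. Together with
Theorem~\ref{canonical} this yields
\[
n+0.655<C_n(W_0)<n+1.443\qquad\mbox{for all }n\geq2 .
\]

\smallskip\noindent
(ii) \emph{Theorem~\ref{main}(ii) fails, for every constant, if $\Hp$ is
replaced by $\Hf$.} Take three qubits in a standard basis state. At each
step apply one of the unitaries
\[
1\otimes\mathsf H\otimes\mathsf H,\qquad
(1+i\,\mathsf X\otimes\mathsf H\otimes\mathsf H)/\sqrt2,
\]
where $\mathsf H$ is the Hadamard matrix and $\mathsf X$ the bit flip, and
then measure in the standard basis. The non-zero probabilities are
$(\frac14,\frac14,\frac14,\frac14)$ and
$(\frac12,\frac18,\frac18,\frac18,\frac18)$, so $h=2$, $\sigma_-=0$ and
$\sigma_+=1$. Every procedure has outcome entropy exactly $2n$. Nevertheless
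$\Hf-2n\sim\sqrt{n/(2\pi)}$, and $\Hc-2n$ is asymptotically twice as large.

\smallskip
The rate can also be found when the outcome statistics depend on the state.
Let $\cE$ be a finite set of orthonormal bases of $\mathbb C^N$, and let
$\Sigma$ be the set of their vectors. Suppose that the graph on $\Sigma$
which joins non-orthogonal vectors is connected. Choosing bases is then a
finite Markov decision process in which every state can be reached from
every other. For such a process the average reward optimality equation has a
solution with constant gain \cite[Ch.~8--9]{P94}. With the outcome entropy
as reward, this means that there are $h\in\mathbb R$ and
$g:\Sigma\to\mathbb R$ such that
\[
h+g(p)=\max_{e\in\cE}\sum_{p'\in e}|\langle p'|p\rangle|^2
\bigl(g(p')-\log|\langle p'|p\rangle|^2\bigr)\qquad(p\in\Sigma).
\]

\begin{proposition}
For this system, $nh-O(1)\leq\Hc\leq nh+O(\sqrt n)$.
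\end{proposition}

\begin{proof}
Along a trajectory $p_0,\ldots,p_n$ of positive weight, the increments
\[
g(p_k)-g(p_{k-1})-\log|\langle p_k|p_{k-1}\rangle|^2-h
\]
are bounded and have conditional mean at most $0$. Their sum is $I-nh+O(1)$.
The Chebyshev bound of Step 1 gives $L\leq nh+O(\sqrt n)$. If a maximizing
basis is always chosen, the conditional means vanish, so
$L\geq\E I=nh+O(1)$. Now apply Theorem~\ref{main}(iii).
\end{proof}

\section{{\large FURTHER DISCUSSION}}

In \cite{C01} it is argued that an inhomogeneous history proposition has to
be supplemented by a procedure before it can be represented
deterministically. The results above give this a quantitative form. Carrying
all branching procedures is equivalent to causality up to $\kappa$ bits, and
exactly so for dyadic contexts and for $\mathcal Q(N,n)$. Carrying only the
fixed procedures can be cheaper by an unbounded amount. We make no claim
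about decompositions of a history projector that do not arise from a
procedure. The bound on the length cannot be dropped either, since
Theorem~\ref{canonical} forces $\mu(\lambda)\leq N^{-n}$.

Two questions remain. We have shown that the supremum of $\Hc-\Hp$ is
positive and at most $\kappa$, but we do not know its value. And if the
measurements of maximal entropy have different statistics while
$\sigma_+=\sigma_-$, we have shown only that $\Hc-nh=o(\sqrt n)$.

\end{document}
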